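\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand\Z{{\mathbb Z}}
\newcommand\D{{\mathbb D}}
\newcommand\cC{{\mathscr C}}
\newcommand\ol{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Detecting intersections of closed curves\\ via towers of cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an oriented hyperbolic surface of finite type and let $p$ be a prime. By a theorem of
Boggi and Zalesskii, two closed curves on $S$ can be homotoped apart exactly when their elevations
to every $p$-covering of $S$ have algebraic intersection number zero. We give a short proof of this
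theorem, for closed and punctured surfaces and for an arbitrary class of finite groups. It consists
of one commutator computation and an induction on cyclic coverings of degree $p$. The only
group-theoretic input is that surface groups are residually $p$, and this is proved in an appendix.
\end{abstract}

\section{Introduction}
Stallings \cite{Sta} and Jaco \cite{Jaco} recast the Poincar\'e conjecture as a question about simple
closed curves in the kernels of certain homomorphisms of surface groups. Their work is one reason to
ask how simplicity of a curve, or disjointness of two curves, can be recognized algebraically. One
line of answers uses Lie algebras of loops (see \cite{Tu}, \cite{C-K}, \cite{C-G}). Another is due to
Boggi and Zalesskii \cite{BZ}. They showed that the intersection forms of finite coverings suffice,
even if one allows only $p$-coverings for a single prime $p$.

Their proof describes the closures of two geodesics in the $p$-adic solenoid. It rests on the theorem
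that a product of two $p$-closed cyclic subgroups of a surface group is $p$-closed, which they obtain
from the structure of Demu\v{s}kin groups, the pro-$p$ topology of free groups and a doubling argument
of Niblo. Versions of the criterion for the class of all finite coverings were later proved by
Y\"uksel \cite[\S 6]{Yu}, with towers of abelian coverings, and, for closed surfaces, by Wang and Xu
\cite[Theorems 1.7 and 6.2]{WX}. These two statements do not confine the degrees to the powers of a
given prime. All three proofs isolate one intersection point of the given curves.

The proof given here does not isolate an intersection point, and so it needs no separability of double
cosets. We use only that, when all algebraic intersection numbers vanish, \emph{both} curves lift to
the cyclic covering dual to an elevation of the first one. In such coverings the second curve keeps
its number of crossings with the preimage of the first, while these crossings can be spread over
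more and more elevations. This cannot go on forever.

In Section~\ref{statement}, we fix the terminology and state the theorem. In Section~\ref{tower},
we prove two lemmas and deduce the theorem from them. The Appendix contains a proof of the classical
fact that surface groups are residually $p$. Everything else that we use belongs to the basic theory
of coverings and of closed geodesics.

\section{Homological characterization of disjoint curves}\label{statement}
Let $S$ be a closed connected oriented surface with finitely many points (possibly none) removed,
such that $\chi(S)<0$, and let $\Pi$ be its fundamental group. A subgroup $K\leq\Pi$ of finite index
determines an unramified covering $S_K\to S$. Filling in the punctures of $S_K$ gives a closed surface
$\ol{S}_K$. We write $\langle\ ,\ \rangle$ for the intersection pairing on $H_1(\ol{S}_K,\Z)$. On
transverse oriented closed curves of $S_K$, it counts the crossings with sign.

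A \emph{closed curve} is a continuous map $\gamma\colon S^1\to S$. It is \emph{primitive} if it is not
homotopic to a proper power. An \emph{elevation} of $\gamma$ to $S_K$ is a closed curve obtained by
lifting $\gamma$, run through repeatedly, until the lift first closes up. Two closed curves have
\emph{trivial geometric intersection} if they are freely homotopic to disjoint curves. When the two
curves are equal, the two copies are moved independently.

\begin{definition}
We let $V^K_\gamma$ be the submodule of $H_1(\ol{S}_K,\Z)$ spanned by the elevations of $\gamma$.
Since homotopies lift, it depends only on the free homotopy class of $\gamma$.
\end{definition}

\begin{definition}
A \emph{class of finite groups} $\cC$ is a collection of finite groups, not all trivial, which is
closed under subgroups, quotients and extensions. A subgroup of $\Pi$ is \emph{$\cC$-open} if it
contains some $N\lhd\Pi$ with $\Pi/N\in\cC$. A system of $\cC$-open subgroups is \emph{cofinal} if
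every $\cC$-open subgroup contains one of its members.
\end{definition}

When $\cC$ is the class of finite $p$-groups, we say that $K$ is \emph{$p$-open} and that $S_K\to S$
is a \emph{$p$-covering}. Any class $\cC$ contains $\Z/p$ for some prime $p$, hence all finite
$p$-groups. For this $p$, the $p$-open subgroups are $\cC$-open.

A composition of $p$-coverings is a $p$-covering. Indeed, let $N\lhd\Pi$ and $M\lhd K$ have $p$-power
index, with $N\leq K$. The finitely many $\Pi$-conjugates of $M\cap N$ are normal of $p$-power index
in $N$, so their intersection is normal of $p$-power index in $\Pi$.

We can now state the main theorem of \cite{BZ} (Theorem~2.3 there).

\begin{theorem}[Boggi--Zalesskii]\label{main}
Let $\cC$ be a class of finite groups and let $\gamma,\gamma'$ be closed curves on $S$, possibly equal.
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\gamma$ and $\gamma'$ have trivial geometric intersection;
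\item[(ii)] $\langle V^K_\gamma,V^K_{\gamma'}\rangle=0$ for every subgroup $K$ of finite index in $\Pi$;
\item[(iii)] $\langle V^K_\gamma,V^K_{\gamma'}\rangle=0$ for every $K$ in some cofinal system of
$\cC$-open subgroups of $\Pi$.
\end{itemize}
\end{theorem}

A primitive curve has trivial geometric intersection with itself exactly when it is homotopic to a
simple one. Thus the case $\gamma=\gamma'$ reads:

\begin{corollary}
A primitive closed curve $\gamma$ is homotopic to a simple closed curve if and only if $V^K_\gamma$ is
totally isotropic for every $K$ in some cofinal system of $\cC$-open subgroups.
\end{corollary}

\section{The tower of $p$-coverings}\label{tower}
Fix a prime $p$ and a complete hyperbolic metric of finite area on $S$, so that $S=\D/\Pi$, where $\D$
is the hyperbolic plane. Let $\alpha$ be an oriented primitive closed geodesic. The \emph{axes} of
$\alpha$ are its lifts to $\D$. They are oriented lines, and they form a single, locally finite
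$\Pi$-orbit. The elevations of $\alpha$ to $S_K$ correspond to the $K$-orbits of axes. An elevation is
simple when the axes in the corresponding orbit are pairwise disjoint.

The first lemma sends nearby axes to different elevations.

\begin{lemma}\label{near}
For every $R\geq 0$, there is a $p$-open subgroup $K\lhd\Pi$ such that two distinct axes of $\alpha$
joined by a path of length at most $R$ never lie in the same $K$-orbit.
\end{lemma}

\begin{proof}
For an axis $\ell$, let $t_\ell\in\Pi$ be the generator of its stabilizer which translates $\ell$
forwards. Then $t_\ell$ determines $\ell$, and $t_{h\ell}=h\,t_\ell\,h^{-1}$ for $h\in\Pi$.

Consider the pairs $(\ell,\ell')$ of distinct axes joined by a path of length at most $R$. Up to the
action of $\Pi$, we may assume that $\ell$ is a fixed axis and that the path starts in a fixed compact
segment of $\ell$, which leaves finitely many choices for $\ell'$. So the nontrivial elements
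$t_\ell^{-1}t_{\ell'}$ fall into finitely many conjugacy classes. By Theorem~\ref{residual}, some
$p$-open $K\lhd\Pi$ contains none of them. But $\ell'=k\ell$, with $k\in K$, would give
\[
t_\ell^{-1}t_{\ell'}=(t_\ell^{-1}k\,t_\ell)\,k^{-1}\in K.\qedhere
\]
\end{proof}

The second lemma is purely topological. If a closed curve $\beta$ is transverse to a union $A$ of
disjoint simple closed curves, a \emph{crossing} is a parameter $s\in S^1$ with $\beta(s)\in A$.

\begin{lemma}\label{spread}
Let $A\subset S$ be a finite union of disjoint oriented simple closed curves, and let $\beta$ be a
closed curve which meets $A$ and is transverse to it. Suppose that consecutive crossings of $\beta$
always lie on different components of $A$. Then, in some $p$-covering of $S$, an elevation of $\beta$
has nonzero algebraic intersection with an elevation of a component of $A$.
\end{lemma}

\begin{proof}
Let $m$ be the number of crossings and let $c\leq m$ be the number of components of $A$ met by $\beta$.
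We argue by induction on $m-c$, for all surfaces at once. If $\beta$ has nonzero algebraic intersection
with a component of $A$, the trivial covering will do. This covers the case $m=c$. So assume that all
these intersection numbers vanish. Then $\beta$ crosses some component at least twice.

Among the arcs of $\beta$ joining two distinct crossings on the same component of $A$, choose one,
$\sigma$, which contains the fewest crossings. Let $A_1$ be the component containing its ends. By
hypothesis, the interior of $\sigma$ crosses some component $A_2$. By minimality, $A_2\neq A_1$ and
$\sigma$ crosses $A_2$ only once. Closing up $\sigma$ by a path in $A_1$, we get a loop $\delta$ with
\[
\langle A_2,\delta\rangle=\pm1 .
\]

Let $S'\to S$ be the cyclic covering of degree $p$ defined by the epimorphism
$\langle A_2,\cdot\,\rangle\colon\Pi\to\Z/p$. This epimorphism vanishes on $\beta$ and on every
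component of $A$, but not on $\delta$. Hence $\beta$ has a closed lift $\beta'$, each component of the
preimage $A'$ of $A$ maps homeomorphically onto a component of $A$, and $\delta$ has no closed lift.

The curve $\beta'$ has the same $m$ crossings with $A'$ as $\beta$ has with $A$. Crossings which lay on
different components of $A$ lie on different components of $A'$, so the pair $(A',\beta')$ satisfies
the hypothesis of the lemma. Moreover, the two ends of the lift of $\sigma$ lie on different components
of $A'$, since otherwise $\delta$ would have a closed lift. Therefore $\beta'$ meets more than $c$
components of $A'$, and the induction hypothesis applies to $(A',\beta')$.
\end{proof}

We now apply the first lemma twice and the second one once.

\begin{proposition}\label{cross}
Let $\alpha$ and $\beta$ be primitive closed geodesics on $S$, possibly equal, such that an axis of
$\alpha$ crosses an axis of $\beta$ transversally. Then, in some $p$-covering of $S$, an elevation of
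$\alpha$ and an elevation of $\beta$ have nonzero algebraic intersection.
\end{proposition}

\begin{proof}
Lemma~\ref{near}, with $R=0$, gives a $p$-covering $S_1\to S$ in which the elevations of $\alpha$ are
simple. The two crossing axes project to elevations $\alpha_1$ and $\beta_1$ of $\alpha$ and $\beta$.
As $\alpha_1$ is simple and $\beta_1$ crosses it, these are different geodesics, so they are transverse
wherever they meet.

Apply Lemma~\ref{near} again, to the geodesic $\alpha_1$ on $S_1$, with $R$ the length of $\beta_1$.
In the resulting $p$-covering $S_2\to S_1$, let $A$ be the preimage of $\alpha_1$ and let $\beta_2$ be
an elevation of $\beta_1$. The components of $A$ are the elevations of $\alpha_1$, and they are
disjoint simple closed curves.

The curve $\beta_2$ crosses $A$ during each of its turns around $\beta_1$. Thus an arc of $\beta_2$
between consecutive crossings has length at most $R$. It lifts to a geodesic segment in $\D$ which meets
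an axis of $\alpha_1$ transversally at each end. These two axes are distinct, because two different
lines meet at most once. By the choice of $S_2$, they project to different components of $A$.
So Lemma~\ref{spread} applies to $A$ and $\beta_2$, and yields the required covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Disjoint curves have disjoint elevations, so (i) implies (ii). Clearly, (ii) implies (iii).
Let us assume that (i) fails and show that (iii) fails.

A null-homotopic or peripheral curve can be moved into a small disc or punctured disc, and so off any
smooth closed curve. Hence $\gamma$ and $\gamma'$ are homotopic to positive powers of primitive closed
geodesics $\alpha$ and $\beta$. Some axis of $\alpha$ crosses some axis of $\beta$ transversally.
Otherwise $\alpha$ and $\beta$ would either be disjoint or trace the same simple geodesic, which can
be pushed off itself, and (i) would hold.

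Choose $p$ such that $\cC$ contains all finite $p$-groups. Proposition~\ref{cross} gives a $\cC$-open
subgroup $K$ and elevations $\alpha_K,\beta_K$ of $\alpha,\beta$ to $S_K$ with
$\langle\alpha_K,\beta_K\rangle\neq0$. Any cofinal system has a member $L\leq K$. Let $\beta_L$ be an
elevation of $\beta_K$ to $S_L$, covering it with degree $d\geq1$. Each crossing of $\beta_K$ with
$\alpha_K$ lifts to $d$ crossings, of the same sign, of $\beta_L$ with the elevations $\alpha_L$ of
$\alpha_K$. Therefore
\[
\sum_{\alpha_L}\langle\alpha_L,\beta_L\rangle=d\,\langle\alpha_K,\beta_K\rangle\neq0,
\]
and $\langle\alpha_L,\beta_L\rangle\neq0$ for some $\alpha_L$. Finally, a positive power of $\alpha_L$
is homotopic to an elevation of $\gamma$, and a positive power of $\beta_L$ to an elevation of $\gamma'$.
So $\langle V^L_\gamma,V^L_{\gamma'}\rangle\neq0$.
\end{proof}

\begin{remarks}
\begin{enumerate}
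\item Lemma~\ref{near} is a geometric form of the familiar fact that centralizers are $p$-closed in a
residually $p$ group. Boggi and Zalesskii use the same fact, and the case $R=0$ is contained in
\cite[Proposition~3.2 and Theorem~3.3]{BZ}.

\item The crossings in Lemma~\ref{spread} spell a reduced word in the free group on the components of
$A$, and its proof is modelled on the covering space proof that free groups are residually $p$.
Improving a curve by one small covering at a time goes back at least to Hempel \cite{Hempel}; see also
\cite{MP} and \cite{Yu}. In those papers the induction lowers a number of intersection points. Here that
number is constant during the induction.

\item Theorem~3.5 of \cite{BZ}, on the solenoid, and Theorem~A.2 of \cite{BZ}, on products of cyclic
subgroups, are of independent interest. They are neither used nor reproved here.
\end{enumerate}
\end{remarks}

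\appendix
\section{Appendix on $p$-quotients of surface groups}
The following theorem is classical (see \cite{Iwasawa} for free groups and \cite{Baumslag} for closed
surfaces). We include a proof for completeness. It is a shortest-loop variant of Hempel's argument
\cite{Hempel}; compare \cite[Lemma~2.1]{MP} and \cite[Theorem~A.1]{BZ}.

\begin{theorem}\label{residual}
For every prime $p$, the intersection $D$ of the $p$-open subgroups of $\Pi$ is trivial. Hence any
finite set of nontrivial conjugacy classes is disjoint from some $p$-open normal subgroup.
\end{theorem}

\begin{proof}
If $S$ is closed, let $X=S$ with its hyperbolic metric. Otherwise, let $X$ be a finite metric graph with
fundamental group $\Pi$. The length of a conjugacy class is the length of a shortest loop representing
it. Only finitely many classes have length below a given bound.

Suppose that the normal subgroup $D$ is nontrivial, and take a shortest nontrivial class in it. The
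finitely many shorter nontrivial classes lie outside $D$, so some $p$-open $K\lhd\Pi$ misses them all.
A shortest loop in the chosen class lifts to a loop $\delta$ in the covering $X_K$, and $\delta$ is a
shortest essential loop of $X_K$. It is simple, since a double point would split it into two shorter
loops, at least one of them essential.

It is enough to find a homomorphism from $K$ to a finite $p$-group which does not kill $\delta$: its
kernel is $p$-open in $\Pi$ and so contains $D$, a contradiction. If $X$ is a graph, or if $\delta$ is
non-separating, the map $K\to H_1(X_K,\Z/p)$ will do. Otherwise $K$ has standard generators
$x_1,y_1,\dots,x_h,y_h$ such that $\delta$ represents $[x_1,y_1]\cdots[x_k,y_k]$, with $1\leq k<h$.
Choose non-commuting elements $u,v$ of a finite $p$-group. Send $x_1,y_h$ to $u$, send $y_1,x_h$ to $v$,
and send the other generators to $1$. The surface relator goes to $[u,v][v,u]=1$, while $\delta$ goes
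to $[u,v]\neq1$.
\end{proof}

\end{document}
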